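\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\g}{\mathfrak}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\adm}{\mathrm{adm}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Av}{Av}
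\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\thom}{Thom}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The character formula without admissibility]
{The Riemann-Roch-Hirzebruch character formula without admissibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a real reductive group $G_\R$ act, through its complexification, on a smooth projective variety $M$. Kashiwara and Schmid attach representations of $G_\R$ to a quasi-equivariant $\cD$-module and a constructible sheaf on $M$. Libine expressed their characters as integrals over Lagrangian cycles, assuming that the $\cD$-module is admissible and that a maximal torus has isolated fixed points. We extend the definition of the cycle and remove both assumptions. For a $\cD$-module with regular infinitesimal character, the formula holds as soon as the characters exist for all sheaves, and we determine exactly when they do. For arbitrary modules finite over the center of the enveloping algebra, it holds under a dimension condition weaker than admissibility. An example on the enhanced flag variety shows that for such modules the existence of the characters is not enough.
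\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G_\R$ be a real form of a connected complex reductive group $G_\C$ which acts on a smooth projective variety $M$. An invariant system of linear differential equations $\g M$ on $M$, together with a $G_\R$-equivariant constructible sheaf $\cS$, gives spaces of holomorphic solutions
\begin{equation}\label{ext}
\Ext^p_{\cD_M}(\g M\otimes\cS,\cO_{M^{an}}),\qquad p\in\mathbb Z.
\end{equation}
These are representations of $G_\R$, usually of infinite dimension. The role of the index is played by the character $\theta$ of their alternating sum.

M.~Kashiwara and W.~Schmid \cite{KSd} proved that $\theta$ exists if $\g M$ is finite over the center of the enveloping algebra and is \emph{admissible}, a condition on its characteristic variety. M.~Libine \cite[Theorem 1]{L1} wrote $\theta$ as an integral over a cycle in $T^*(\cB\times M)$, where $\cB$ is the flag variety. He assumes in addition that a maximal torus has isolated fixed points on $M$.

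Admissibility does not involve the real form, and it is stronger than the existence of $\theta$ requires. Libine needs it even to define his cycle, which comes from a holonomic module on $\cB\times M$. In this article we define a cycle without it and prove the integral formula, with no condition on fixed points, in two cases (Theorem \ref{main}):
\begin{itemize}
\item $\g M$ has a regular infinitesimal character, and $\theta$ exists for every $\cS$;
\item $\g M$ is finite over the center and satisfies the weaker form of admissibility in which a maximal compact subgroup replaces the Borel subgroup.
\end{itemize}
For admissible modules the cycle is Libine's. Theorem \ref{crit} gives an algebraic criterion for $\theta$ to exist for every $\cS$. Section \ref{example} shows that the first case does not extend to all modules finite over the center. One case remains undecided: modules with a singular infinitesimal character, when nothing is assumed beyond the existence of $\theta$.

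Throughout, $E$ denotes a finite-dimensional algebraic representation of $G_\C$.

\section{Preliminary results}

We assume that $G_\C$ is defined over $\R$ and that $G_\C(\R)^0\subset G_\R\subset G_\C(\R)$. Fix a maximal compact subgroup $K_\R\subset G_\R$, with complexification $K_\C$. Let $\g g$, $\g g_\R$, $\g k$ be the Lie algebras of $G_\C$, $G_\R$, $K_\C$. Write $U$ for the enveloping algebra of $\g g$, $Z$ for its center, and $\cN\subset\g g^*$ for the nilpotent cone. Put $d=\dim_\C\cB$ and $n=\dim_\C M$. The moment maps of $T^*\cB$ and $T^*M$ are $\mu_\cB$ and $\mu_M$.

Integral formulas for characters on $T^*\cB$ were found by W.~Rossmann \cite{R}. W.~Schmid and K.~Vilonen \cite{SV} identified the cycles of integration with characteristic cycles. We recall the integrand, with the conventions of \cite{L1}. Let $\lambda$ be a linear form on the universal Cartan algebra, and fix a compact real form of $G_\C$. Rossmann's map $\cB\ni x\mapsto\lambda_x\in\g g^*$ transports $\lambda$ to the compact Cartan subalgebra fixing $x$ and extends it by zero on the root spaces. The 2-form $\tau_\lambda$ on $\cB$ is given by $\tau_\lambda(X_x,Y_x)=\lambda_x([X,Y])$ for $X,Y$ in the compact form. Let $\sigma_\cB$ be the holomorphic symplectic form, and put $\mu_{-\lambda}=\mu_\cB-\lambda_x$. For $\phi\in\Omega^{top}_c(\g g_\R)$ set $\hat\phi(\xi)=\int_{\g g_\R}e^{\langle X,\xi\rangle}\phi(X)$ and
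$$
\omega_\lambda(\phi)=\frac1{(2\pi i)^dd!}\,(\hat\phi\circ\mu_{-\lambda})\,(\sigma_\cB+\tau_\lambda)^d .
$$
This form on $T^*\cB$ is closed \cite[\S3]{SV}.

Libine passes from $\cB$ to $\cB\times M$ by his localization formula \cite{L2}, and this is where isolated fixed points are needed. In another direction, S.~Guillermou \cite{Gu} defines a hyperfunction index for transversally elliptic pairs $(\g M,\cS)$ and identifies it with the character for compact groups and for flag varieties. We assume no ellipticity. Finiteness theorems governed by nilpotent orbits are proved by W.-W.~Li \cite{Li} and by A.~Aizenbud and D.~Gourevitch \cite{AG}. The inequality (\ref{orbit}) below is the version for modules of the $\mathbb O$-sphericity of \cite{AG}.

We shall use four groups of known facts. A \emph{Harish-Chandra bimodule} is a finitely generated $U$-bimodule, killed on both sides by an ideal of finite codimension in $Z$, whose adjoint action integrates to $G_\C$. It has finite length and is finitely generated on either side. Such bimodules, and also ideals of $U$, have resolutions by bimodules of the form $E\otimes U$.

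\smallskip
(A) \emph{Levels} (see \cite{J}). All ideals are two-sided and meet $Z$ in finite codimension. The \emph{level} $\delta(J)\le 2d$ of an ideal is the Gelfand-Kirillov dimension of $U/J$, with $\delta(U)=-1$. The level of a module is that of its annihilator. We have $\delta(JJ')=\max(\delta(J),\delta(J'))$. Every $J$ contains a product of primitive ideals containing $J$. If $I$ is primitive and $J\supsetneq I$, then $\delta(J)<\delta(I)$. The left and right annihilators of a Harish-Chandra bimodule have the same level, and they are primitive if the bimodule is simple.

\smallskip
(B) \emph{The Bernstein-Gelfand equivalence} \cite[Theorem 5.9]{BG}. Let $\g m\subset Z$ be the kernel of a regular infinitesimal character, and put $A=U/\g mU$. Let $\cH$ consist of the Harish-Chandra bimodules which are killed by $\g m$ on the right and by a power of $\g m$ on the left, and on which the center of $G_\C$ acts trivially. Then $\cH$ is equivalent to a block of category $\cO$. In particular it has finite global dimension and finitely many simple objects $L_w$. Their projective covers $P_w$ are summands of bimodules $E\otimes A$. The Euler form on $K(\cH)_\Q$, for which $\langle[P_w],[L_y]\rangle=\delta_{wy}$, is symmetric and positive definite, because the Verma modules are orthonormal.

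\smallskip
(C) \emph{Translation} \cite[\S3]{BG}. For a singular infinitesimal character $\chi$ there are translation functors $T$, from $\chi$ to a regular character, and $T'$, in the opposite direction, such that $T'T\simeq\mathrm{Id}^{\oplus r}$ on modules with infinitesimal character $\chi$, for some $r\geq1$. Each functor is $E\otimes(\cdot)$ followed by projection to a generalized eigenspace of $Z$. The isomorphism comes from one of bimodules. We fix such a pair for each $\chi$.

\smallskip
(D) \emph{Matsuki duality} \cite{MUV}. Each of the finitely many $K_\C$-orbits $O\subset\cB$ contains a point $x$ with three properties: $G_\R x\cap O=K_\R x$; the inclusion $K_\R x\subset G_\R x$ is a homotopy equivalence; and every other $K_\C$-orbit meeting $G_\R x$ has $O$ in its closure.

\section{Setup}

A quasi-$G_\C$-equivariant $\cD_M$-module $\g M$ is a $\cD_M$-module with a compatible structure of equivariant $\cO_M$-module. The Lie algebra acts on it by differentiating the group action ($\alpha_t$) and by vector fields ($\alpha_\cD$). The difference $\gamma=\alpha_t-\alpha_\cD$ is an action of $U$ commuting with $\cD_M$. Thus $\g M$ is a module over
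$$
\cR=\cD_M\otimes U .
$$
Let $\cC$ be the category of coherent quasi-equivariant modules killed by an ideal of finite codimension in $Z$. It is stable under $E\otimes(\cdot)$. For an invariant good filtration, $\gamma(\xi)$ acts on $\operatorname{gr}\g M$ as multiplication by $\pm\langle\mu_M,\xi\rangle$. Hence $Ch(\g M)\subset\mu_M^{-1}(\cN)$ for $\g M\in\cC$.

A module $\g M\in\cC$ is \emph{admissible} if $Ch(\g M)\cap\mu_M^{-1}(\g b^\perp)$ has dimension at most $n$ for a Borel subalgebra $\g b$ (see \cite[\S3]{L1}). Every nilpotent orbit $\mathbb O$ meets $\g b^\perp$ in dimension $\frac12\dim\mathbb O$ \cite[\S3.3]{CG}. By invariance of $Ch(\g M)$, admissibility therefore means that
\begin{equation}\label{orbit}
\dim\bigl(Ch(\g M)\cap\mu_M^{-1}(\mathbb O)\bigr)\le n+\tfrac12\dim\mathbb O
\end{equation}
for all $\mathbb O\subset\cN$. A non-empty intersection $\mathbb O\cap\g k^\perp$ also has dimension $\frac12\dim\mathbb O$ \cite{KR}. So the condition
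\begin{equation}\label{star}
\dim\bigl(Ch(\g M)\cap\mu_M^{-1}(\g k^\perp)\bigr)\le n
\end{equation}
asks for (\ref{orbit}) only on the orbits which meet $\g k^\perp$.

\smallskip
Let $\cS\in D^b_{G_\R,\R-c}(\C_M)$. Kashiwara and Schmid lift $\RHom_{\cD_M}(\g M\otimes\cS,\cO_{M^{an}})$ to a triangulated functor from $D^b(\cC)$ to the derived category of Fr\'echet representations of $G_\R$; see \cite{KSd} and \cite[\S5]{K2}. This construction does not use admissibility. The functor is computed by complexes of $C^\infty$ forms, which are smooth representations. By Cartan's homotopy formula, $\xi\in\g g_\R$ acts on (\ref{ext}) as minus the transpose of $\gamma(\xi)$.

Let $H^p(\g M,\cS)$ be the sum of the $K_\R$-isotypic components of (\ref{ext}). This is a $(\g g,K_\R)$-module, and the $H^p(\cdot,\cS)$ form a cohomological functor. Unless stated otherwise we regard $(\g g,K_\R)$-modules as right $U$-modules, by $w\xi=-\xi w$. Then the annihilator of $\g M$ kills $H^p(\g M,\cS)$, and $H^p(E\otimes\g M,\cS)=E^*\otimes H^p(\g M,\cS)$.

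\begin{df}
A module $\g M\in\cC$ \emph{has characters} if $H^p(\g M,\cS)$ has finite $K_\R$-multiplicities for all $p$ and all $\cS$.
\end{df}

In this case $H^p(\g M,\cS)$ has finite length, by Harish-Chandra's theorem. We put
$$
V(\g M,\cS)=\sum_p(-1)^p[H^p(\g M,\cS)]
$$
in the rational Grothendieck group of Harish-Chandra modules, and let $\theta$ be its character on $\g g_\R$. Admissible modules have characters \cite{KSd}. For other modules with characters we do not claim that (\ref{ext}) is Hausdorff; $H^p(\g M,\cS)$ is the Harish-Chandra module of its largest Hausdorff quotient.

Call a complex of vector spaces \emph{finite} if its total cohomology has finite dimension. Write $\Sol(\g N)=R\mathcal Hom_{\cD_M}(\g N,\cO_{M^{an}})$. Let $C(\g k,\g M)$ be the standard complex of Lie algebra homology for the action $\gamma$. It is a complex of coherent $\cD_M$-modules, with homology $H_i(\g k,\g M)$.

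\begin{lem}\label{types}
Let $\g M\in\cC$ and fix $\cS$. All $H^p(\g M,\cS)$ have finite $K_\R$-multiplicities if and only if $\RHom(\cS,\Sol C(\g k,E\otimes\g M))$ is finite for every $E$. Moreover,
\begin{equation}\label{chk}
Ch\bigl(H_i(\g k,E\otimes\g M)\bigr)\subset Ch(\g M)\cap\mu_M^{-1}(\g k^\perp).
\end{equation}
\end{lem}

\begin{proof}
A smooth Fr\'echet representation of $K_\R^0$ is the sum of its invariants and a complement on which the Casimir element is invertible, the inverse being convolution with the Green function. This is functorial, so it passes to the spaces (\ref{ext}). The Casimir element acts by zero on $\g k$-cohomology. Filtering the standard complex by degree thus gives a spectral sequence
\begin{equation}\label{ss}
E_2^{a,b}=H^a(\g k)\otimes\bigl(E^*\otimes H^b(\g M,\cS)\bigr)^{K^0_\R}
\ \Longrightarrow\ H^{a+b}\RHom(\cS,\Sol C(\g k,E\otimes\g M)).
\end{equation}
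If $E_2$ is finite-dimensional, so is the limit. Otherwise take the least $b$ with $\dim E_2^{0,b}=\infty$. The differentials leaving this term have finite-dimensional targets, so the limit is infinite-dimensional. Every irreducible representation of $K_\R^0$ occurs in some $E$, and the first assertion follows.

For an invariant good filtration, the graded complex of $C(\g k,E\otimes\g M)$ is the Koszul complex of the functions $\langle\mu_M,\xi\rangle$, $\xi\in\g k$. This gives (\ref{chk}).
\end{proof}

Finally, we need an averaging operation. The group $G_\C$ acts on $\cR$, and the derivative of this action is inner. Hence the translates of an $\cR$-module $Y$ form a module $\widetilde Y$ over $\cD_{G_\C}\boxtimes\cR$. Explicitly, $\widetilde Y$ is the pull-back of $Y$ by the action map, an element $u\in U$ acts over $g\in G_\C$ as $\Ad_gu$, and the pull-back connection along the right invariant vector field $\xi$ is corrected by subtracting the action of $\xi\in U$ on $Y$. For a bimodule $Q$ we define $\widetilde Q=\cO(G_\C)\otimes Q$ in the same way, twisting both actions and correcting by $\operatorname{ad}\xi$.

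For $X\in\cC$ the equation $\alpha_t=\alpha_\cD+\gamma$ says that $\widetilde X\simeq\cO_{G_\C}\boxtimes X$ as $\cD_{G_\C}\boxtimes\cR$-modules. Therefore
\begin{equation}\label{twist}
(Q\otimes_UX)^\sim\simeq\widetilde Q\otimes_UX .
\end{equation}
Let $\Av(Y)$ be the de~Rham complex of $\widetilde Y$ along $G_\C$, pushed forward to $M$ and placed in degrees $-\dim G_\C,\dots,0$. Define $\Av(Q)$ likewise. The terms of $\Av$ are exact functors which preserve flatness over $U$. Applying (\ref{twist}) to a finite resolution of $Q$ by bimodules flat on the right, we get
\begin{equation}\label{proj}
\Av(Q\otimes_U^LX)\simeq\Av(Q)\otimes^L_UX
\end{equation}
in the derived category of $\cR$-modules, for every bounded complex $X$ in $\cC$.

\section{Statement of the main result}

As in \cite{L1}, we label infinitesimal characters $\chi_{\lambda-\rho}$ by integrally dominant $\lambda$. Put $\g m=\ker\chi_{\lambda-\rho}$. Let $\cC_\lambda\subset\cC$ consist of the modules killed by a power of $\g m$. Every object of $\cC$ is a finite direct sum of objects of such categories. Let $p,q$ be the projections of $\cB\times M$ to $\cB$ and $M$, and let $\tilde p,\tilde q$ be the corresponding projections of $T^*(\cB\times M)$.

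Suppose first that $\g M$ is admissible and $\g m\g M=0$. Its Beilinson-Bernstein localization $\g L$ is an equivariant holonomic twisted $\cD$-module on $\cB\times M$. Let $\cL(\g M)$ be the de~Rham complex of $\g L$. Combining \cite[(6.7), (7.14), (7.15)]{KSd} with \cite[Theorem 3.8]{SV} gives
\begin{equation}\label{known}
\theta(\phi)=\int_{Ch(Rp_*(\cL(\g M)\otimes q^{-1}\cS))^a}\omega_\lambda(\phi),
\end{equation}
where the superscript $a$ denotes the antipodal image. This formula is derived in \cite[\S4]{L1}, before any assumption on fixed points is made.

Let $\cA_\lambda$ be the rational Grothendieck group of admissible objects of $\cC_\lambda$. By d\'evissage it is also that of admissible objects killed by $\g m$. We extend $V(\cdot,\cS)$ to it linearly. Every $Y\in\cC$ has a largest admissible subobject $Y^{\adm}$. We now attach to each $\g M\in\cC_\lambda$ a class $\g M^\natural\in\cA_\lambda$.

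Assume that $\lambda$ is regular and $\g m\g M=0$. By (B), for each integer $k$ there is a unique decomposition
\begin{equation}\label{ef}
[A]=e_k+f_k,\qquad e_k=\sum_{\delta(L_w)\le k}c_{k,w}[L_w],\qquad f_k\in\sum_{\delta(L_w)>k}\Q\,[P_w]
\end{equation}
in $K(\cH)_\Q$, since the two subspaces involved are orthogonal complements. The $[P_w]$ are a basis of $K(\cH)_\Q$. Through the exact functors $P_w\otimes_A(\cdot)$, every element of $K(\cH)_\Q$ therefore defines an operator on $\cA_\lambda$, and $[A]$ defines the identity. Put
\begin{equation}\label{natural}
a_k=\sum_{w,i}(-1)^ic_{k,w}\bigl[\Tor_i^A(L_w,\g M)^{\adm}\bigr],
\qquad
\g M^\natural=\sum_{k=0}^{2d}f_0f_1\cdots f_{k-1}\,a_k .
\end{equation}
The modules $\Tor_i^A(L_w,\g M)$ lie in $\cC_\lambda$, as one sees from a finite projective resolution of $L_w$ in $\cH$.

We extend the definition by two rules. If a higher power of $\g m$ is needed to kill $\g M$, put $\g M^\natural=\sum_j(\g m^j\g M/\g m^{j+1}\g M)^\natural$. If $\lambda$ is singular and $\g m\g M=0$, put $\g M^\natural=r^{-1}T'((T\g M)^\natural)$, with the notation of (C). The class $\g M^\natural$ depends neither on $G_\R$ nor on $\cS$.

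Write $\g M^\natural=\sum_jc_j[\g M_j]$, with $c_j\in\Q$ and with $\g M_j$ admissible and killed by $\g m$. Set
$$
\Lambda=\sum_jc_j\,Ch\bigl(\cL(\g M_j)\otimes q^{-1}\cS\bigr)^a .
$$
This is a conic Lagrangian cycle in $T^*(\cB\times M)$ with rational coefficients.

Let $\thom_{T^*M}$ be a closed $2n$-form on $T^*M$ with integral $(2\pi)^n$ over each fiber, the fiber being oriented as the characteristic cycle of a point. We require the form and its derivatives to decay faster than any exponential along the fibers. Compactly supported and Gaussian Thom forms qualify.

\begin{thm}\label{main}
Let $\g M\in\cC_\lambda$ satisfy one of the following conditions:
\begin{enumerate}
\item[(a)] $\g M$ has a regular infinitesimal character, and $\g M$ has characters;
\item[(b)] the inequality \textup{(\ref{star})} holds.
\end{enumerate}
Then $\g M$ has characters, and $V(\g M,\cS)=V(\g M^\natural,\cS)$ for every $\cS$. The character $\theta$ is given by the absolutely convergent integral
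\begin{equation}\label{mainintegral}
\theta(\phi)=\frac{i^n}{(2\pi i)^{d+n}d!}\int_\Lambda
\tilde p^*\bigl((\hat\phi\circ\mu_{-\lambda})\,(\sigma_\cB+\tau_\lambda)^d\bigr)\wedge\tilde q^*\thom_{T^*M}.
\end{equation}
If $\g M$ is admissible, then \textup{(b)} holds and $\g M^\natural=[\g M]$.
\end{thm}

\begin{thm}\label{crit}
A module $\g M\in\cC$ has characters if and only if the $\cD_M$-modules $H_i(\g k,E\otimes\g M)$ are holonomic for all $i$ and $E$. This is the case if \textup{(\ref{star})} holds.
\end{thm}

\begin{rem}
The last sentence of Theorem \ref{main} gives \cite[Theorem 1]{L1} without the assumption on fixed points. The equality $V(\g M,\cS)=V(\g M^\natural,\cS)$ holds in the Grothendieck group, so it also identifies the characters on the whole group $G_\R$.
\end{rem}

\begin{rem}
If $K_\C$ has finitely many orbits on $M$, every $\g M\in\cC$ satisfies (b). For example, take $G_\R=SU(3)$, $M=\cB\times\cB$, $\lambda=\rho$ and $\g M=\cD_M/\gamma(\g m)\cD_M$. Over the open orbit the fibers of $Ch(\g M)$ consist of the nilpotent matrices with zero diagonal. So $\dim Ch(\g M)\geq10$, whereas (\ref{orbit}) would give at most $9$. Thus neither $\g M$ nor the kernel of $\g M\to\cO_M$ is admissible. For $\cS=\C_M$ their classes $V$ differ by $36$ times the trivial representation, so they are not both zero.
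\end{rem}

\section{Proof of Theorem \ref{main}}

We use Theorem \ref{crit}, whose proof in Section \ref{critproof} is independent of this section. The modules $\Tor_i^A(L_w,\g M)$ need not have characters. The main point is that their non-admissible parts contribute only representations of level less than $\delta(L_w)$.

\subsection*{Small modules}
A coherent $\cR$-module killed by an ideal of finite codimension in $Z$ has a characteristic variety in $T^*M\times\cN$. Call the module \emph{small} if this variety meets each $T^*M\times\mathbb O$ in dimension at most $n+\frac12\dim\mathbb O$. This is a variant of I.~Losev's holonomicity \cite{Lo}. Small modules are stable under subquotients, extensions and $E\otimes(\cdot)$. For $Y\in\cC$ the variety is the graph of $\pm\mu_M$ over $Ch(Y)$. By (\ref{orbit}), such a $Y$ is small if and only if it is admissible.

If $\g L$ is a holonomic $\cD$-module on $\cB\times M$, twisted along $\cB$, then $q_*\g L$ is small (compare the appendix to \cite{Lo}). Indeed, $\operatorname{gr}q_*\g L$ embeds in $q_*\operatorname{gr}\g L$. As $\mu_\cB$ is proper, $q_*\g L$ is coherent, and its variety lies in the image of $Ch(\g L)$. Up to sign, the restriction of $\sigma_\cB$ to $\mu_\cB^{-1}(\mathbb O)$ is the pull-back of the Kirillov-Kostant form. So the image meets $T^*M\times\mathbb O$ in an isotropic subvariety.

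Call a primitive ideal \emph{real} if it is the annihilator of an irreducible Harish-Chandra module $W$. The $K_\R$-finite dual $W'$ of $W$ is a left module with the same annihilator.

\begin{lem}\label{kernel}
Let $W$ be an irreducible Harish-Chandra module with annihilator $I$, and put $\cP=\Av(W'\otimes W)$.
\begin{enumerate}
\item[(i)] Each $H^j(\cP)$ is a Harish-Chandra bimodule, and $H^0(\cP)$ has right annihilator $I$.
\item[(ii)] If $X$ is a bounded complex in $\cC$ whose terms have characters, then $\cP\otimes_U^LX$ has small cohomology.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a resolution of $W$ by modules $F\otimes_{U(\g k)}U$, with $F$ a finite-dimensional representation of $K_\R$.

(i) The group $G_\C$ acts on $\cP$ by right translation in $\cO(G_\C)$. By the homotopy formula, on cohomology this action integrates the adjoint one. Its multiplicity spaces there have the form $\Tor^U_{-j}(W,E\otimes W')$, and the resolution shows that they are finite-dimensional. Since $I$ kills $\cP$ on both sides, Harish-Chandra's theorem shows that $H^j(\cP)$ has finite length.

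The space $H^0(\cP)$ is the quotient of $\cO(G_\C)\otimes W'\otimes W$ by the image of the connection. The functional $f\otimes w'\otimes w\mapsto\langle w,w'\rangle\int f$, where we integrate over a compact form of $G_\C$, factors through it. If $u$ kills $H^0(\cP)$ on the right, then
$$
\int f(g)\,\langle w\Ad_gu,w'\rangle\,dg=0
$$
for all $f,w,w'$. Hence $u\in I$.

(ii) Each $F$ is a $K_\R$-summand of some $E$. By the resolution and Theorem \ref{crit}, $W\otimes^L_UX$ has holonomic cohomology. In view of (\ref{proj}) it suffices to show that $\Av(W'\otimes\g N)$ has small cohomology for a holonomic $\cD_M$-module $\g N$.

By \cite{BB}, $W'=\Gamma(\cB,\g W)$ for a holonomic $\g W$ with dominant twist, and $q_*$ is exact for this twist. The cohomology of $\Av(W'\otimes\g N)$ is thus obtained in three steps: pull back $\g W\boxtimes\g N$ by the action map to $G_\C\times\cB\times M$, take the $\cD$-module direct images to $\cB\times M$, and apply $q_*$. The first two steps preserve holonomicity \cite{Bo}, so the result is small.
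\end{proof}

\subsection*{Negligible ideals}
Fix $k\ge0$. Call an ideal \emph{negligible} if it has level at most $k$ and lies in no real primitive ideal of level $k$. Products of negligible ideals are negligible. Let $\cT$ be the class of $\cR$-modules $Y$ such that $JY$ is small for some negligible $J$.

We need two observations. First, let $Y_2\subset Y_1$ be $\cR$-modules and $J$ an ideal. Since $J\otimes_U(Y_1/Y_2)$ maps onto $JY_1/JY_2$,
\begin{equation}\label{obs}
JY_1/JY_2\ \text{ is a quotient of some }E\otimes(Y_1/Y_2).
\end{equation}

Second, let $Q$ be a Harish-Chandra bimodule whose right annihilator $I$ is primitive. Let $Q^\vee$ be the Harish-Chandra bimodule of right module maps $Q\to U/I$. As $Q$ is finitely generated on the left, the right module $U/I$ embeds in a finite sum of copies of $Q$. So $Q$ is a finitely generated non-torsion module over the prime noetherian ring $U/I$, and Goldie's theorem gives $Q^\vee\neq0$. The image of $Q^\vee\otimes_UQ\to U/I$ is thus a non-zero ideal. By primeness, $Q^\vee$ has left annihilator $I$.

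\begin{lem}\label{serre}
The class $\cT$ is stable under subquotients, extensions, $E\otimes(\cdot)$, and $\Tor_i^U(Q,\cdot)$ for Harish-Chandra bimodules $Q$.
\end{lem}

\begin{proof}
The case of subquotients is clear. Suppose that $Y'\subset Y$ and that $J'Y'$ and $J''(Y/Y')$ are small. Applying (\ref{obs}) to $J''Y\cap Y'\subset J''Y$ shows that $J'J''Y$ is small. This proves stability under extensions.

For $E\otimes(\cdot)$ it suffices to show that, if $J$ is negligible, so is the left annihilator of $E\otimes U/J$. By (A) this annihilator has level at most $k$. Suppose it lies in a real primitive ideal $I$ of level $k$, the annihilator of an irreducible $W$. Then $I$ contains the left annihilator of a simple subquotient $L$ of $E\otimes U/J$, and equals it by comparison of levels. The right annihilator $I_1\supset J$ of $L$ is primitive of level $k$.

The bimodule $L^\vee$ has left annihilator $I_1$ and is a quotient of some $E_1\otimes U/I$. The left annihilators of $E_1\otimes U/I$ and $E_1\otimes W'$ coincide. So $I_1$ contains the annihilator of a composition factor of $E_1\otimes W'$. That annihilator has level at most $k$, hence equals $I_1$. Thus $I_1$ is real, contrary to the assumption on $J$.

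The assertion on $\Tor$ follows by resolving $Q$ by bimodules $E\otimes U$.
\end{proof}

\begin{prop}\label{key}
Let $X$ be a bounded complex in $\cC$ whose terms have characters and whose cohomology has level at most $k$. Then each $H^i(X)/H^i(X)^{\adm}$ is killed by a negligible ideal.
\end{prop}

\begin{proof}
If $Y\in\cC$ and $JY$ is small, then $JY\subset Y^{\adm}$. So it is enough to prove that $Y=H^i(X)$ lies in $\cT$. By descending induction we may assume that $H^j(X)\in\cT$ for $j>i$.

We claim that $Y/IY\in\cT$ for every primitive ideal $I$ of level at most $k$. This is clear if $I$ is negligible. Otherwise $I$ is real of level $k$; take $\cP$ as in Lemma \ref{kernel}. The cohomology of $\cP\otimes_U^LX$ is small, and that of $\cP\otimes_U^L\tau_{>i}X$ lies in $\cT$ by Lemma \ref{serre}. Hence, with $Q=H^0(\cP)$,
$$
Q\otimes_UY=H^i(\cP\otimes_U^L\tau_{\le i}X)\in\cT .
$$
By Lemma \ref{serre} again, $Q^\vee\otimes_UQ\otimes_UY\in\cT$. The image of this module in $Y/IY$ is $I'Y/IY$ for an ideal $I'\supsetneq I$. Since $\delta(I')<k$, we also have $Y/I'Y\in\cT$. This proves the claim.

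By (A), $Y$ is killed by a product $I_1\cdots I_s$ of primitive ideals of level at most $k$. By the claim and (\ref{obs}), the successive quotients of $Y\supset I_1Y\supset I_1I_2Y\supset\dots\supset0$ lie in $\cT$. So $Y\in\cT$.
\end{proof}

\subsection*{The equality of virtual representations}
Assume (a), fix $\cS$, and omit it from the notation. Let $\cK$ be the $\Q$-span of the irreducible Harish-Chandra modules killed by $\g m$, and let $\cK_k$ be the span of those of level at most $k$. The exact functors $\Hom_A(P_w,\cdot)$ attach to each $x\in K(\cH)_\Q$ an operator $x^*$ on $\cK$. Since $P_w$ is a summand of some $E\otimes A$, the module $P_w\otimes_A\g M$ has characters, and
\begin{equation}\label{commute}
V(P_w\otimes_A\g M)=[P_w]^*V(\g M),\qquad V(xb)=x^*V(b)\quad(b\in\cA_\lambda).
\end{equation}
If $\delta(I)\le k<\delta(L_w)$, then $P_w/P_wI=0$, because a non-zero quotient of $P_w$ maps onto $L_w$. Thus $f_k^*$ vanishes on $\cK_k$. By (\ref{ef}),
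\begin{equation}\label{id}
e_k^*\ \text{ is the identity on }\cK_k .
\end{equation}

Next we show that
\begin{equation}\label{cong}
e_k^*V(\g M)\equiv V(a_k)\pmod{\cK_{k-1}}.
\end{equation}
Let $\delta(L_w)\le k$, let $P_\bullet\to L_w$ be a finite projective resolution in $\cH$, and put $X=P_\bullet\otimes_A\g M$. By (\ref{commute}),
$$
[L_w]^*V(\g M)=\sum_p(-1)^p[H^p(X,\cS)].
$$
The homology modules $Y_i=\Tor_i^A(L_w,\g M)$ of $X$ are killed by the left annihilator of $L_w$, so Proposition \ref{key} applies. Hence $H^p(Y_i/Y_i^{\adm},\cS)$ is killed by a negligible ideal. It may have infinite length, but it has no irreducible subquotient of level at least $k$.

Let $W$ be irreducible of level at least $k$. It has finite multiplicity in every term of the long exact sequences given by the truncations of $X$ and by the inclusions $Y_i^{\adm}\subset Y_i$. Multiplicity is additive, so $W$ has the same coefficient in $[L_w]^*V(\g M)$ as in $\sum_i(-1)^iV(Y_i^{\adm})$. Summing with the weights $c_{k,w}$ gives (\ref{cong}).

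Define $b_{2d+1}=0$ and $b_k=a_k+f_kb_{k+1}$, so that $b_0=\g M^\natural$. We prove by descending induction that $V(\g M)-V(b_{k+1})\in\cK_k$. This is trivial for $k=2d$. If it holds for $k$, then (\ref{commute}), (\ref{id}) and (\ref{cong}) give
\begin{align*}
V(\g M)-V(b_{k+1})&=e_k^*\bigl(V(\g M)-V(b_{k+1})\bigr)\\
&\equiv V(a_k-e_kb_{k+1})=V(b_k)-V(b_{k+1})\pmod{\cK_{k-1}},
\end{align*}
which is the assertion for $k-1$. As $\cK_{-1}=0$, we obtain $V(\g M)=V(\g M^\natural)$.

Now assume (b). The inequality (\ref{star}) passes to subquotients and to tensor products with $E$. By Theorem \ref{crit}, all the modules occurring in the two rules after (\ref{natural}) have characters. The class $V$ is additive on such modules, and it intertwines $T'$ with a linear operator on Grothendieck groups. Together with (C), this reduces case (b) to case (a).

If $\g M$ is admissible with regular infinitesimal character, all $Y_i$ are admissible. Then $a_k=e_k[\g M]$. Since $e_{2d}=[A]$, we get $b_k=[\g M]$ for $k\le2d$. The two rules then give $\g M^\natural=[\g M]$ for every admissible $\g M$.

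\subsection*{The integral}
The characteristic cycle of a complex, twisted or not, depends only on the constructible function given by the Euler characteristics of its stalks. On such functions $Rp_*$ induces Euler integration $p_*$ along $M$. Apply (\ref{known}) to each $\g M_j$. Since $i^n/(2\pi i)^n=(2\pi)^{-n}$, formula (\ref{mainintegral}) follows from the next proposition.

\begin{prop}\label{push}
Let $\psi$ be a $G_\R$-invariant constructible function on $\cB\times M$, and let $\omega=\omega_\lambda(\phi)$. Then
$$
(2\pi)^{-n}\int_{Ch(\psi)^a}\tilde p^*\omega\wedge\tilde q^*\thom_{T^*M}=\int_{Ch(p_*\psi)^a}\omega ,
$$
and both integrals converge absolutely.
\end{prop}

\begin{proof}
Replacing $\psi$ by its Verdier dual, we may omit the antipodal maps. All chains below are globally subanalytic; this includes $Ch(\psi)$, which is conic over a compact base. Such chains have polynomial volume growth. So a form which decreases rapidly on the support of a chain is absolutely integrable over it. If its differential also decreases rapidly, a cut-off argument gives Stokes' formula, as in \cite[\S3]{SV}.

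By invariance, $\re(\mu_\cB(\zeta)+\mu_M(\eta))$ vanishes on $\g g_\R$ for $(\zeta,\eta)$ in the support of $Ch(\psi)$. Taking real parts relative to $\g g_\R^*$, we get $|\re\mu_\cB(\zeta)|\le c|\eta|$ there. Also $|\zeta|\le c|\mu_\cB(\zeta)|$. The Paley-Wiener estimate gives
$$
|\hat\phi(\mu_{-\lambda}(\zeta))|\le C_j\,e^{c'|\re\mu_\cB(\zeta)|}(1+|\zeta|)^{-j}\qquad\text{for all }j.
$$
This proves convergence. It also shows that $\omega$ decreases rapidly on any set where $\re\mu_\cB$ is bounded.

The left side does not depend on the Thom form. Indeed, integrating radially from infinity gives a primitive of $\thom_{T^*M}$ outside the zero section, with the same decay. After cutting off this primitive near the zero section, we may use Stokes' formula to make the Thom form compactly supported. Two compactly supported Thom forms differ by the differential of a compactly supported form.

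Choose an oriented real vector space $\mathbb V$ of even dimension $N$ and a surjection $\varepsilon:M\times\mathbb V\to T^*M$ of real algebraic vector bundles. Let $\beta$ be an $N$-form of integral $1$ supported in the closed unit ball $D\subset\mathbb V$. We may take for $(2\pi)^{-n}\thom_{T^*M}$ the fiber integral $\varepsilon_*\beta$. Pull back $Ch(\psi)$ by $\varepsilon$ to $T^*\cB\times M\times\mathbb V$, and push the result forward along the compact factor $M$. We get a $(2d+N)$-cycle $\Gamma$ in $T^*\cB\times\mathbb V$, on whose support $|\re\mu_\cB(\zeta)|\le c''|v|$. For almost all $v$ the slice $\Gamma_v$ is a $2d$-cycle in $T^*\cB$. By Fubini's theorem the left side of the proposition equals
\begin{equation}\label{fubini}
\int_\Gamma\omega\wedge\beta=\int_D\Bigl(\int_{\Gamma_v}\omega\Bigr)\beta(v).
\end{equation}

Put $\Omega=\{|\re\mu_\cB|\le c''\}\subset T^*\cB$. For $v\in D$ let $u_v\in H^N_{\{v\}}(\mathbb V)$ be the orientation class. The cap product $\Gamma\cap u_v$ defines a Borel-Moore class in $\Omega$. It does not depend on $v$, since all $u_v$ have the same image in $H_D^N(\mathbb V)$ and $D$ is compact. For almost all $v$ it is the class of $\Gamma_v$. For $v=0$, the projection formula identifies it with the direct image under $\tilde p$ of the intersection of $Ch(\psi)$ with $T^*\cB\times(\text{zero section})$. By Kashiwara's direct image theorem \cite[Proposition 9.4.2]{KS}, this is $Ch(p_*\psi)$.

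Triangulating $\Omega$, we see that $\Gamma_v-Ch(p_*\psi)$ bounds a globally subanalytic chain in $\Omega$. The form $\omega$ is closed and decreases rapidly on $\Omega$. Hence the inner integral in (\ref{fubini}) equals $\int_{Ch(p_*\psi)}\omega$ for almost all $v$.
\end{proof}

\section{Proof of Theorem \ref{crit}}\label{critproof}

If all $H_i(\g k,E\otimes\g M)$ are holonomic, then $\Sol C(\g k,E\otimes\g M)$ is constructible by Kashiwara's theorem. So $\g M$ has characters by Lemma \ref{types}. By (\ref{chk}), this applies when (\ref{star}) holds.

Conversely, let $\g M$ have characters. Put $\g N=C(\g k,E\otimes\g M)$ and $F=\Sol(\g N)$. In this section the sheaves $\cS$, $\cS'$ and $\kappa$ are semi-algebraically constructible complexes, not necessarily equivariant, and $\alpha$ denotes an action map. The complex $F$ has three properties.
\begin{enumerate}
\item[(F1)] $\RHom(\cS,F)$ is finite if $\cS$ is $G_\R$-equivariant.
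\item[(F2)] The microsupport of $F$ lies in $\mu_M^{-1}(\cN\cap\g k^\perp)$.
\item[(F3)] $\alpha^{-1}F\simeq\C_{K_\C}\boxtimes F$ on $K_\C\times M$.
\end{enumerate}
The first is Lemma \ref{types}. The second follows from (\ref{chk}) and \cite[Theorem 11.3.3]{KS}. For the third, write $\g N=(U/\g kU)\otimes^L_U(E\otimes\g M)$. The action of $\g k$ on $U/\g kU$ integrates to $K_\C$, so the family of its $K_\C$-translates is constant. As in (\ref{twist}), this gives $\alpha^*\g N\simeq\cO_{K_\C}\boxtimes\g N$ in the derived category of $\cD$-modules. Taking solutions gives (F3).

The next two lemmas complete the proof. In the first, the use of nilpotent microsupport and of the Springer sheaf follows I.~Mirkovi\'c and K.~Vilonen \cite{MV}.

\begin{lem}
$\RHom(\cS,F)$ is finite for every $\cS$.
\end{lem}

\begin{proof}
For $\kappa$ on $G_\C$ put $\kappa*\cS=R\alpha_!(\kappa\boxtimes\cS)$. Let $\pi:G_\C\times M\to G_\C$ be the projection, and set
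$$
\Phi_\cS=R\pi_*R\mathcal Hom(\C_{G_\C}\boxtimes\cS,\alpha^!F).
$$
For a continuous semi-algebraic map $f:Y\to G_\C$, adjunction gives
\begin{equation}\label{adj}
R\Gamma(Y,f^!\Phi_\cS)=\RHom(Rf_!\C_Y*\cS,F).
\end{equation}
We must show that the costalk of $\Phi_\cS$ at the identity is finite.

By (F3) and smooth base change, $\Phi_\cS$ satisfies the analogue of (F3) for left translation by $K_\C$. Trivialize $T^*G_\C$ by right translation. Then the microsupport of $\Phi_\cS$ lies in $G_\C\times(\cN\cap\g k^\perp)$. Indeed, by (F2) the $G_\C$-component of a covector in the microsupport of $\alpha^!F$ lies in this closed set, while for $\C_{G_\C}\boxtimes\cS$ that component is zero. So the assertion follows from \cite[Corollary 6.4.5 and Proposition 5.4.4]{KS}.

Let $B_\C$ be a Borel subgroup with unipotent radical $N_\C$. We first treat $\Phi=\Phi_\cS$ for $\cS=\C_{N_\C}*\cS'$, and show that all its costalks are finite. This $\Phi$ is also equivariant for right translation by $N_\C$. A nilpotent covector which vanishes on the nilradical of a Borel subalgebra vanishes on the whole subalgebra. So the microsupport of $\Phi$ is conormal to the double cosets $K_\C gB_\C$. By \cite[Proposition 5.4.5]{KS}, $\Phi$ is weakly constructible for this finite stratification.

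We use descending induction on the dimension of a $K_\C$-orbit $O\subset G_\C/B_\C$. Over the open union of the orbits of larger dimension, $\Phi$ has finite costalks and is therefore constructible. Choose $x=gB_\C\in O$ as in (D), and put
$$
Y=\{hg;\ h\in G_\R,\ hx\in K_\R x\}.
$$
This is a closed submanifold of $G_\R g$, and its complement in $G_\R g$ lies over orbits of larger dimension. Write $\iota$ for inclusions into $G_\C$. By (\ref{adj}) and (F1), $R\Gamma(G_\R g,\iota^!\Phi)$ is finite. By induction, so is $R\Gamma(G_\R g\setminus Y,\iota^!\Phi)$. Hence $R\Gamma(Y,\iota^!\Phi)$ is finite.

The manifold $Y$ lies in one double coset, so $\iota^!\Phi$ has locally constant cohomology on it. By (D), the inclusion $K_\R g\subset Y$ is a homotopy equivalence. Its normal bundle is trivialized by the action of $K_\R$. Thus $R\Gamma(Y,\iota^!\Phi)$ is a shift of $R\Gamma(K_\R g,\iota^!\Phi)$. By equivariance, the latter is a shift of $H^*(K_\R)$ tensored with the costalk at $g$. This costalk is therefore finite, which completes the induction.

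Now let $\cS$ be arbitrary. Let $N_x$ be the unipotent radical of the stabilizer of $x\in\cB$. Consider the Springer map
$$
f:\{(x,u);\ x\in\cB,\ u\in N_x\}\to G_\C,\qquad f(x,u)=u.
$$
A shift of the skyscraper sheaf at the identity is a direct summand of $Rf_!\C$ \cite{BM}. So it suffices to show that (\ref{adj}) is finite for this $f$.

Stratify $\cB$ by finitely many semi-algebraic sets $D$, each with a point $x_0=gB_\C$ and a continuous semi-algebraic map $s:D\to K_\C$ satisfying $s(x)x_0=x$. We may treat the strata separately. Over $D$ the Springer map becomes
$$
D\times N_{x_0}\to G_\C,\qquad (x,u)\mapsto s(x)\,u\,s(x)^{-1}.
$$
By left equivariance, $f^!\Phi_\cS$ does not change if we delete the first factor $s(x)$. After this deletion $Rf_!\C$ has the form $\C_{\{g\}}*\C_{N_\C}*\kappa$. So (\ref{adj}) becomes the costalk at $g$ of $\Phi_{\C_{N_\C}*\kappa*\cS}$, which we have shown to be finite.
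\end{proof}

The last step is an analytic version of Bernstein's criterion for holonomicity by finiteness of fibers, and it uses the same induction on the support.

\begin{lem}
Let $\g N$ be a bounded complex of algebraic $\cD_M$-modules with coherent cohomology. If $R\Gamma(\Omega,\Sol\g N)$ is finite for every semi-algebraic open set $\Omega\subset M$, then $\g N$ has holonomic cohomology.
\end{lem}

\begin{proof}
We begin with a claim. Let $Y$ be a coherent $\cD$-module on a smooth irreducible variety, and suppose that $Y$ is not $\cO$-coherent on any dense open set. Then some stalk of $\mathcal Hom_\cD(Y,\cO^{an})$ has uncountable dimension.

Near a general point $x$ the fibers of $Ch(Y)$ have constant dimension $r\geq1$. Take a smooth affine $r$-dimensional subvariety $M'$ through $x$ which is non-characteristic for $Y$ and has \'etale coordinates $z$. The restriction $Y'$ of $Y$ has characteristic variety $T^*M'$ \cite[Theorem 4.7]{K1}. By the Cauchy-Kovalevskaya-Kashiwara theorem, $Y$ and $Y'$ have the same germs of solutions at $x$.

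Since $Y'$ is not a torsion module, there is a non-zero map $Y'\to\cD_{M'}$. Let $P\neq0$ be the image of a section $y$. Every germ $f\in\cO^{an}_{M',x}$ then gives a solution of $Y'$ taking $y$ to $Pf$. The germs $Pe^{\langle\xi,z\rangle}$ are non-zero for $\xi$ outside a proper algebraic subset of $\C^r$. These germs are linearly independent, because $P$ has algebraic coefficients. This proves the claim.

We now use noetherian induction on the support of $\g N$. Choose a Zariski open set $j:M_0\hookrightarrow M$ which meets the support in a non-empty smooth irreducible variety $M_1$. By Kashiwara's equivalence, $j^*\g N$ is the direct image of a complex $\g N_1$ on $M_1$, and their solution complexes agree up to shift.

Suppose that some $H^i(\g N_1)$ is not generically $\cO$-coherent, and take the largest such $i$. Shrink $M_0$ so that the higher cohomology modules are connections. Then $R\Gamma(\Omega\cap M_1,\Sol\tau_{\le i}\g N_1)$ is finite for all semi-algebraic open $\Omega\Subset M_0$. In degree $-i$ its cohomology is the space of solutions of $H^i(\g N_1)$ on $\Omega\cap M_1$. So every space of germs of solutions of $H^i(\g N_1)$ has at most countable dimension, contrary to the claim.

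After shrinking $M_0$, the complex $j^*\g N$ is therefore holonomic, and so is $Rj_*j^*\g N$. The cone of $\g N\to Rj_*j^*\g N$ satisfies the hypothesis of the lemma and has smaller support. It is holonomic by induction, and hence so is $\g N$.
\end{proof}

\section{A counterexample on the enhanced flag variety}\label{example}

Libine treats admissible modules without infinitesimal character by filtering them. This does not work under the sole assumption that $\g M$ has characters, since that property need not pass to subquotients. In fact the conclusion can fail.

\begin{prop}
Let $G_\R=SU(2)$. There are a smooth projective $G_\C$-variety $M$, a module $\g M\in\cC_\rho$ and an equivariant sheaf $\cS$ with the following properties. The module $\g M$ has characters, $\g m^2\g M=0$, and $V(\g M,\cS)$ is the trivial representation up to sign. However, the integral \textup{(\ref{mainintegral})} over $Ch(\cL\otimes q^{-1}\cS)^a$ vanishes for every $G_\R$-equivariant constructible complex $\cL$ on $\cB\times M$.
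\end{prop}

\begin{proof}
Let $e,h,f$ be the standard basis of $\g{sl}_2$. We define a $\g g$-module $X=X_0\oplus\bigoplus_{j\ge1}X_{-2j}$ over the ring $\C[t]$, with $X_0=\C[t]$ and $X_{-2j}=\C[t]^2$. Write $\nu(a,b)=(b,0)$. Let $e$ and $h$ vanish on $X_0$, and put
\begin{gather*}
f:X_0\to X_{-2},\ c\mapsto(tc,0);\qquad e:X_{-2}\to X_0,\ (a,b)\mapsto b;\\
h|_{X_{-2j}}=-2j+(t-1)\nu;\qquad e=\mathrm{id}:X_{-2j-2}\to X_{-2j};\\
f=-j(j+1)+\bigl(t+j(t-1)\bigr)\nu:X_{-2j}\to X_{-2j-2}.
\end{gather*}
The commutation relations are checked directly. The Casimir element $4fe+h^2+2h$ acts by $0$ on $X_0$ and by $2(t+1)\nu$ on $X_{-2j}$, so its square is zero.

The cohomology $H^*(\g g,X)$ is computed by the cochains of generalized weight zero:
$$
X_0\to X_0\oplus X_{-2}\to X_0\oplus X_{-2}\to X_0 .
$$
The three differentials are
\begin{gather*}
c\mapsto(0;tc,0),\qquad (c;a,b)\mapsto\bigl(b-c;\,(t-1)b-tc,\,0\bigr),\qquad (c;a,b)\mapsto-b .
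\end{gather*}
The middle one involves a $2\times2$ matrix of determinant $1$ in the variables $c,b$. So the only cohomology is $H^1=\C[t]/(t)$. Equivalently, the only homology is $H_2(\g g,X)=\C[t]/(t)$.

Let $N_\C=\exp(\C e)$, with normalizer $B_\C$. Quasi-equivariant modules on the enhanced flag variety $G_\C/N_\C=\C^2\setminus\{0\}$ correspond, by taking the fiber, to $(\g g,N_\C)$-modules \cite[\S3]{K2}. Let $\g X$ correspond to $X$. The open embedding $j:G_\C/N_\C\hookrightarrow M_0=G_\C\times_{B_\C}\mathbb P^1$ is affine. Let $C$ be an elliptic curve with trivial action, and let $\partial\ne0$ be a translation invariant vector field on it. Put
$$
M=M_0\times C,\qquad\g M=j_*\g X\boxtimes_{\C[t]}\cD_C ,
$$
where $t$ acts on $\cD_C$ by right multiplication by $\partial$. Note that $\cD_C$ is free over $\C[t]$.

The module $X$ has a three-step filtration with quotients $X'\otimes\C[t]$, where $X'$ is trivial or is the Verma module of highest weight $-2$. These are $(\g g,B_\C)$-modules, so the corresponding $\cD$-modules are pulled back from coherent modules on $\cB$. Locally over $\cB$ they are external products with $\cO_{\C^\times}$, and their direct images under $j$ are coherent. Thus $\g M\in\cC_\rho$.

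Here $\g k=\g g$. By the computation above, $H_i(\g g,\g M)$ vanishes for $i\ne2$. The module $H_2(\g g,\g M)$ is the external product of $\cO_C$ with the direct image under $j$ of a connection of rank one. For non-trivial irreducible $E$ we have $H_*(\g g,E\otimes\g M)=0$, by comparing the eigenvalues of the Casimir element. So $\g M$ has characters by Theorem \ref{crit}.

Let $\Sigma\subset\C^2\setminus\{0\}$ be the unit sphere, let $o\in C$, and take $\cS=\C_{\Sigma\times\{o\}}$. The Casimir element is nilpotent on $H^p(\g M,\cS)$, so only the trivial representation occurs there. For $E=\C$, the limit of (\ref{ss}) is a shift of $H^*(\Sigma)$. It consists of two lines whose degrees differ by $3$. Let $b_0$ and $b_1$ be the least and greatest $b$ with $H^b(\g M,\cS)\ne0$. The terms $E_2^{0,b_0}$ and $E_2^{3,b_1}$ survive to the limit. Hence $b_0=b_1$ and $H^{b_0}(\g M,\cS)=\C$.

Finally, let $\psi$ be the constructible function of $\cL\otimes q^{-1}\cS$. For $x\in\cB$, the function $\psi(x,\cdot)$ is supported on $\Sigma\times\{o\}$ and is invariant under the circle in $SU(2)$ which fixes $x$. This circle acts freely on $\Sigma$. Therefore $p_*\psi=0$, and the integral vanishes by Proposition \ref{push}.
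\end{proof}

\begin{thebibliography}{MUV}

\bibitem[AG]{AG} A.~Aizenbud and D.~Gourevitch, \emph{Finite multiplicities beyond spherical spaces}, arXiv:2109.00204.

\bibitem[BB]{BB} A.~Beilinson and J.~Bernstein, \emph{Localisation de $\g g$-modules}, C. R. Acad. Sci. Paris \textbf{292} (1981), 15--18.

\bibitem[BG]{BG} J.~Bernstein and S.~Gelfand, \emph{Tensor products of finite and infinite dimensional representations of semisimple Lie algebras}, Compositio Math. \textbf{41} (1980), 245--285.

\bibitem[Bo]{Bo} A.~Borel et al., \emph{Algebraic $D$-modules}, Academic Press, 1987.

\bibitem[BM]{BM} W.~Borho and R.~MacPherson, \emph{Repr\'esentations des groupes de Weyl et homologie d'intersection pour les vari\'et\'es nilpotentes}, C. R. Acad. Sci. Paris \textbf{292} (1981), 707--710.

\bibitem[CG]{CG} N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

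\bibitem[Gu]{Gu} S.~Guillermou, \emph{Index of transversally elliptic $\cD$-modules}, Ann. Sci. \'Ecole Norm. Sup. \textbf{34} (2001), 223--265.

\bibitem[J]{J} J.~C.~Jantzen, \emph{Einh\"ullende Algebren halbeinfacher Lie-Algebren}, Springer, 1983.

\bibitem[K1]{K1} M.~Kashiwara, \emph{$D$-modules and microlocal calculus}, Amer. Math. Soc., 2003.

\bibitem[K2]{K2} M.~Kashiwara, \emph{Equivariant derived category and representation of real semisimple Lie groups}, in: Representation theory and complex analysis, Lecture Notes in Math. 1931, Springer, 2008.

\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[KSd]{KSd} M.~Kashiwara and W.~Schmid, \emph{Quasi-equivariant $\cD$-modules, equivariant derived category, and representations of reductive Lie groups}, in: Lie theory and geometry, Progr. Math. 123, Birkh\"auser, 1994, 457--488.

\bibitem[KR]{KR} B.~Kostant and S.~Rallis, \emph{Orbits and representations associated with symmetric spaces}, Amer. J. Math. \textbf{93} (1971), 753--809.

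\bibitem[Li]{Li} W.-W.~Li, \emph{On the regularity of $D$-modules generated by relative characters}, arXiv:1905.08135.

\bibitem[L1]{L1} M.~Libine, \emph{Riemann-Roch-Hirzebruch integral formula for characters of reductive Lie groups}, arXiv:math/0312454.

\bibitem[L2]{L2} M.~Libine, \emph{Integrals of equivariant forms and a Gauss-Bonnet theorem for constructible sheaves}, arXiv:math/0306152.

\bibitem[Lo]{Lo} I.~Losev, \emph{Bernstein inequality and holonomic modules}, with an appendix joint with P.~Etingof, arXiv:1501.01260.

\bibitem[MUV]{MUV} I.~Mirkovi\'c, T.~Uzawa and K.~Vilonen, \emph{Matsuki correspondence for sheaves}, Invent. Math. \textbf{109} (1992), 231--245.

\bibitem[MV]{MV} I.~Mirkovi\'c and K.~Vilonen, \emph{Characteristic varieties of character sheaves}, Invent. Math. \textbf{93} (1988), 405--418.

\bibitem[R]{R} W.~Rossmann, \emph{Invariant eigendistributions on a semisimple Lie algebra and homology classes on the conormal variety I, II}, J. Funct. Anal. \textbf{96} (1991), 130--193.

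\bibitem[SV]{SV} W.~Schmid and K.~Vilonen, \emph{Two geometric character formulas for reductive Lie groups}, J. Amer. Math. Soc. \textbf{11} (1998), 799--867.

\end{thebibliography}

\end{document}
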